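\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\theoremstyle{remark}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\xv}{\mathbf{x}}
\newcommand{\yv}{\mathbf{y}}
\newcommand{\sv}{\mathbf{s}}
\newcommand{\fv}{\mathbf{f}}
\newcommand{\wv}{\mathbf{w}}
\newcommand{\Xv}{\mathbf{X}}
\newcommand{\Yv}{\mathbf{Y}}
\newcommand{\Sv}{\mathbf{S}}
\newcommand{\Zv}{\mathbf{Z}}
\newcommand{\Uv}{\mathbf{U}}
\newcommand{\txv}{\tilde{\mathbf{x}}}
\newcommand{\tXv}{\widetilde{\mathbf{X}}}
\newcommand{\Dset}{\mathcal{D}}
\newcommand{\Sset}{\mathcal{S}}
\newcommand{\Normal}{\mathcal{N}}
\newcommand{\code}{\mathscr{C}}
\newcommand{\dM}{\mathsf{M}}
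\newcommand{\Cdet}{\mathbb{C}(\Psi_Z)}
\newcommand{\Cran}{\mathbb{C}^{\star}(\Psi_Z)}
\newcommand{\Cwf}{\mathsf{C}^{\star}(\Psi_Z)}

\title{A Short Proof of the Capacity Theorem for the Arbitrarily Varying
Channel with Colored Gaussian Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the capacity theorem of Pereg and Steinberg for the
arbitrarily varying channel (AVC) with colored Gaussian noise. The theorem
states that random codes achieve the double water filling rate and no more, and
that deterministic codes achieve the same rate if the user has more power than
the jammer, and no positive rate otherwise. A single construction serves for
both classes of codes. The codewords are Gaussian, and the decoder outputs the
first codeword that passes a likelihood test and a distance test. The analysis
consists of a Chernoff bound for Gaussian quadratic forms and one exponential
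moment inequality for the codebook. No earlier AVC coding theorem is invoked,
and neither the method of types nor a reduction to finite alphabets is needed.
\end{abstract}

\section{Introduction}
The capacity of a channel with colored Gaussian noise is given by Shannon's water
filling formula \cite{Shannon49}. If a jammer adds a signal of unknown
statistics, the model becomes an arbitrarily varying channel (AVC), in the sense
of Blackwell, Breiman and Thomasian \cite{BBT60}. The capacity of an AVC may
depend on whether the encoder and the decoder share randomness
\cite{Ahlswede78}, since a jammer who faces a deterministic code can try to
imitate the sender \cite{Ericson85}. The deterministic code capacity under input
and state constraints was studied by Csisz\'ar and Narayan \cite{CN88} for finite
alphabets, and by Csisz\'ar \cite{Csiszar92} for general ones.

For white Gaussian noise of variance $\sigma^2$, input power $\Omega$ and jamming
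power $\Lambda$, Hughes and Narayan \cite{HN87} found the random code capacity
$\frac12\log(1+\frac{\Omega}{\Lambda+\sigma^2})$. Csisz\'ar and Narayan
\cite{CN91} proved that deterministic codes attain this value when
$\Omega>\Lambda$, and that their capacity vanishes when $\Omega\le\Lambda$. For
parallel Gaussian channels, the random code capacity is given by double water
filling \cite{HN88}, in which the jammer's power is poured over the noise levels
and the user's power is poured over both.

Pereg and Steinberg \cite{PS} determined both capacities for stationary colored
noise. Their proof passes through a discrete AVC with fixed parameters. The
random code part relies on a compound channel theorem and a robustification
argument. The deterministic code part extends the decoding rule, the disambiguity
lemma and the codebook lemma of \cite{CN88}. The Gaussian result is then reached
by discretizing the alphabets, quantizing the noise variances, identifying the
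symmetrizing distributions, and solving a min-max problem.

In this paper, we prove their theorem directly in $\R^n$. Our decoder applies two
threshold tests to each codeword separately. A likelihood test makes a
\emph{random} wrong codeword very unlikely to be accepted, and this determines
the rate. A Euclidean distance test makes \emph{every fixed} wrong codeword
unlikely to be accepted, provided that $\Omega>\Lambda$. The second property
bounds the harm that any one codeword can do to the others. As a result, the
error probability of a randomly drawn codebook is so concentrated that one
codebook works for all state sequences.

The closest earlier argument is the finite blocklength bound of Kosut and Kliewer
\cite[Theorem 1]{KK18}, which refines \cite{CN88} and is applied there to finite
alphabets. It involves the same pair of quantities, an average and a maximum over
the competing codeword. Our Lemma~\ref{lem:book} is a variant of that bound, with
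looser constants and a shorter proof: one exponential moment replaces a
truncation and three large deviation estimates. Several other ingredients are
borrowed as well. Decoding to the first index that passes a threshold goes back to
Feinstein \cite{Feinstein54} (see also \cite{PPV10}), and the robustness of
Gaussian codebooks under a Gaussian metric is familiar from \cite{Lapidoth96}.
Euclidean distance is the decoding metric in \cite{CN91}, and Hosseinigoki and
Kosut \cite{HK21} combine it with joint typicality for fading channels. A finite
net of states is used in \cite{CN91,SG12}, and a collection of $n^2$ codes in
\cite{Ahlswede78}. The converse follows standard lines. Our contribution is the
two-test decoder for colored noise and its short analysis.

\section{Definitions}
\subsection{Notation}
Logarithms are natural, so that rates are in nats. We write $[t]_+=\max(t,0)$ and
$[1:\dM]=\{1,\ldots,\dM\}$. Boldface letters are column vectors, and
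$\norm{\cdot}$ is the Euclidean norm of a vector or the operator norm of a
matrix. Gaussian vectors may have a singular covariance matrix.

\subsection{Channel Description}
At blocklength $n$, the channel is
\begin{align}
\Yv=\Xv+\sv+\Zv ,
\end{align}
where $\Zv$ consists of $n$ consecutive samples of a zero mean stationary
Gaussian process, whose power spectral density $\Psi_Z:[-\pi,\pi]\to[0,\nu]$ is
bounded and integrable. The covariance matrix of $\Zv$ is denoted by $K$. An input
constraint $\Omega>0$ and a state constraint $\Lambda>0$ are given, and a state
sequence $\sv\in\R^n$ is called \emph{admissible} if $\norm{\sv}^2\le n\Lambda$.
The jammer knows the code, but not the message, the noise, or the shared
randomness. A random choice among admissible sequences only averages their error
probabilities, so the definitions below refer to fixed sequences.

\subsection{Coding}
\begin{definition}[Code]
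A deterministic code $\code=(\fv,g)$ of rate $R$ and length $n$ has
$\dM=\lceil e^{nR}\rceil$ messages, an encoder $\fv:[1:\dM]\to\R^n$ with
$\norm{\fv(m)}^2\le n\Omega$ for all $m$, and a measurable decoder
$g:\R^n\to[1:\dM]$. Its probability of error under $\sv$ is
\begin{align}
P_e(\code|\sv)=\frac1{\dM}\sum_{m=1}^{\dM}\Pr\big(g(\fv(m)+\sv+\Zv)\ne m\big).
\end{align}
\end{definition}

\begin{definition}[Random code]
A random code is a family of pairs $\code_\gamma=(\fv_\gamma,g_\gamma)$,
$\gamma\in\Gamma$, with a pmf $\mu$ on $\Gamma$, such that
$\sum_\gamma\mu(\gamma)\norm{\fv_\gamma(m)}^2\le n\Omega$ for all $m$. Its
probability of error under $\sv$ is $\sum_\gamma\mu(\gamma)P_e(\code_\gamma|\sv)$.
\end{definition}

A rate is achievable if there are codes of that rate whose probability of error
tends to zero as $n\to\infty$, uniformly over admissible $\sv$. The supremum of
such rates is the capacity, denoted by $\Cdet$ for deterministic codes and by
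$\Cran$ for random codes.

\subsection{Related Work}
Apart from textbook facts such as Fano's inequality, the only result that we
quote is Szeg\H{o}'s theorem on Toeplitz matrices.
\begin{theorem}[see {\cite[Section 5.2]{GS58}}]
\label{thm:szego}
The eigenvalues $\sigma_1^2,\ldots,\sigma_n^2$ of $K$ lie in $[0,\nu]$, and for
every continuous $F:[0,\nu]\to\R$,
\begin{align}
\lim_{n\to\infty}\frac1n\sum_{i=1}^nF(\sigma_i^2)
=\frac1{2\pi}\int_{-\pi}^{\pi}F(\Psi_Z(\omega))\,d\omega .
\end{align}
\end{theorem}

\section{Main Results}
\subsection{Capacity Theorem}
The power allocations of the jammer and the user are
\begin{align}
b^*(\omega)=[\beta-\Psi_Z(\omega)]_+ ,\qquad
a^*(\omega)=[\alpha-b^*(\omega)-\Psi_Z(\omega)]_+ ,
\end{align}
with water levels $\beta$ and $\alpha$ determined by
$\frac1{2\pi}\int_{-\pi}^\pi b^*(\omega)\,d\omega=\Lambda$ and
$\frac1{2\pi}\int_{-\pi}^\pi a^*(\omega)\,d\omega=\Omega$. Let
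\begin{align}
\Cwf=\frac1{2\pi}\int_{-\pi}^{\pi}\frac12
\log\left(1+\frac{a^*(\omega)}{b^*(\omega)+\Psi_Z(\omega)}\right)d\omega .
\end{align}

\begin{theorem}[Pereg and Steinberg {\cite[Section V]{PS}}]
\label{thm:main}
The AVC with colored Gaussian noise satisfies
\begin{align}
\Cran=\Cwf ,\qquad
\Cdet=\begin{cases}\Cwf&\text{if }\Omega>\Lambda,\\
0&\text{if }\Omega\le\Lambda.\end{cases}
\end{align}
\end{theorem}
We prove Theorem~\ref{thm:main} in Appendix~\ref{app:main}, using the two lemmas
stated in this section.

\subsection{Water Filling in Matrix Form}
For a water level $t>0$, let $K_t$ be the matrix with the eigenvectors of $K$ and
the eigenvalues $\max(t,\sigma_i^2)$, and let $\phi_t$ be the density of
$\Normal(\mathbf 0,K_t)$. By Theorem~\ref{thm:szego},
\begin{align}
\frac1n\tr(K_t-K)&\to V(t)\triangleq
\frac1{2\pi}\int_{-\pi}^\pi[t-\Psi_Z(\omega)]_+\,d\omega ,\label{eq:V}\\
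\frac1{2n}\log\det K_t&\to H(t)\triangleq
\frac1{2\pi}\int_{-\pi}^\pi\frac12\log\max(t,\Psi_Z(\omega))\,d\omega .
\label{eq:H}
\end{align}
Both functions are continuous and non-decreasing, and $V$ is strictly increasing
where it is positive. Since $\Lambda,\Omega>0$, we have $0<\beta<\alpha$. Thus
$b^*+\Psi_Z=\max(\beta,\Psi_Z)$ and $a^*+b^*+\Psi_Z=\max(\alpha,\Psi_Z)$, which
gives
\begin{align}
V(\beta)=\Lambda ,\qquad V(\alpha)=\Lambda+\Omega ,\qquad
\Cwf=H(\alpha)-H(\beta).
\label{eq:levels}
\end{align}

\subsection{Decoding Rule}
Fix $\alpha'\in(\beta,\alpha)$ and $\delta>0$. The codewords will be drawn from
$\Normal(\mathbf 0,K_{\alpha'}-K_\beta)$. The corresponding power and rate are
\begin{align}
\Omega'=V(\alpha')-V(\beta)<\Omega ,\qquad C'=H(\alpha')-H(\beta),
\end{align}
and they tend to $\Omega$ and $\Cwf$ as $\alpha'\uparrow\alpha$. Define
\begin{align}
\imath(\xv,\yv)=\log\frac{\phi_\beta(\yv-\xv)}{\phi_{\alpha'}(\yv)}
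=\frac12\log\frac{\det K_{\alpha'}}{\det K_\beta}
+\frac12\yv^TK_{\alpha'}^{-1}\yv-\frac12(\yv-\xv)^TK_\beta^{-1}(\yv-\xv).
\label{eq:density}
\end{align}

\begin{definition}[Decoder]
\label{def:dec}
For $k\in\{1,2,3\}$ and $\norm{\xv}^2\le n\Omega$, let $\Dset_k(\xv)$ be the set
of $\yv\in\R^n$ that pass the two tests
\begin{align}
\imath(\xv,\yv)&\ge n(C'-k\delta),\label{eq:test1}\\
\norm{\yv-\xv}^2&\le\tr(K)+n(\Lambda+k\delta).\label{eq:test2}
\end{align}
For $\norm{\xv}^2>n\Omega$, let $\Dset_k(\xv)=\emptyset$. Given a codebook
$\xv_1,\ldots,\xv_{\dM}$, the decoder outputs the \emph{smallest} $m$ such that
$\yv\in\Dset_2(\xv_m)$, and outputs $1$ if there is no such $m$.
\end{definition}
The smaller set $\Dset_1$ and the larger set $\Dset_3$ appear only in the
analysis, where they leave room to round the state sequence.

\begin{lemma}[Decoding Properties]
\label{lem:dec}
Let $\Xv,\tXv\sim\Normal(\mathbf 0,K_{\alpha'}-K_\beta)$ and $\Zv$ be
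independent. There exists $c>0$ such that the following hold for all sufficiently
large $n$ and every admissible $\sv$, with $\Yv=\Xv+\sv+\Zv$.
\begin{enumerate}[1)]
\item $\Pr(\Yv\notin\Dset_1(\Xv))\le e^{-cn}$.
\item $\Pr(\Yv\in\Dset_3(\tXv))\le e^{-n(C'-3\delta)}$.
\item If $\Omega'\ge\Lambda+4\delta$, then
$\Pr(\Yv\in\Dset_3(\txv))\le e^{-cn}$ for every $\txv\in\R^n$.
\item If $\yv\in\Dset_k(\xv)$ with $k\in\{1,2\}$, and $\norm{\yv'-\yv}\le1$, then
$\yv'\in\Dset_{k+1}(\xv)$.
\end{enumerate}
\end{lemma}
Lemma~\ref{lem:dec} is proved in Appendix~\ref{app:dec}.

\subsection{Codebook Generation}
In our application of the next lemma, $u(\xv)$ is the probability that the
transmitted codeword $\xv$ is rejected, and $v(\xv,\txv)$ is the probability that
$\txv$ is accepted when $\xv$ is transmitted.

\begin{lemma}[Codebook Generation]
\label{lem:book}
Let $\Xv,\tXv,\Xv_1,\ldots,\Xv_{\dM}$ be i.i.d., and let $u$ and $v$ be
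non-negative measurable functions such that
\begin{align}
\E\,u(\Xv)\le\eps ,\qquad \E\,v(\Xv,\tXv)\le\frac{\eps}{\dM},\qquad
\E\,v(\Xv,\txv)\le\kappa\ \text{ for every }\txv .
\label{eq:hyp}
\end{align}
Define
\begin{align}
\rho_m=\min\Big\{1,\;u(\Xv_m)+\sum_{j<m}v(\Xv_m,\Xv_j)\Big\},\qquad
\bar\rho=\frac1{\dM}\sum_{m=1}^{\dM}\rho_m .
\label{eq:rho}
\end{align}
Then $\E\,e^{\lambda(\bar\rho-6\eps)}\le1$ for $\lambda=(2\kappa+1/\dM)^{-1}$.
\end{lemma}
Lemma~\ref{lem:book} is proved in Appendix~\ref{app:book}.

\subsection{Discussion}
In the direct part, the condition $\Omega>\Lambda$ enters only through part 3 of
Lemma~\ref{lem:dec}, which has a simple meaning. However well the jammer imitates
$\txv$, the residual $\Yv-\txv$ still contains the true codeword, and so it has
more energy than the jammer and the noise could supply together. This compares
total energies, which explains why the threshold does not depend on the spectrum.

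The proof also shows that the probability of error of the deterministic codes
decays exponentially, and that the random codes need at most $n^2$ codebooks,
each of which meets the input constraint on its own.

Stationarity is used only to bound $\norm K$ and to obtain the limits
(\ref{eq:V})--(\ref{eq:H}). A block of $n$ uses of $d$ parallel Gaussian channels
is a block of length $nd$ with constraints $\Omega/d$ and $\Lambda/d$, for which
these limits hold with the average over the $d$ variances in place of the
integral. Hence, the same proof yields both capacities of the Gaussian product
channel, found in \cite{HN88} and \cite[Section IV]{PS}.

\appendices

\section{Proof of Lemma~\ref{lem:dec}}
\label{app:dec}
We use the following standard tail bound.
\begin{lemma}
\label{lem:tail}
For every $L,\eta>0$ there exists $c_0>0$ with the following property. If $\Uv$
is a Gaussian vector of dimension at most $2n$ with covariance matrix $\Sigma$,
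and $Q$ is symmetric, where $\norm{\E\Uv}^2\le Ln$ and
$\norm\Sigma,\norm Q\le L$, then
\begin{align}
\Pr\big(|\Uv^TQ\Uv-\E\,\Uv^TQ\Uv|\ge n\eta\big)\le2e^{-c_0n}.
\end{align}
\end{lemma}
\begin{proof}
By diagonalizing $\Sigma^{1/2}Q\Sigma^{1/2}$, the centered form is distributed as
$\sum_i[q_i(G_i^2-1)+r_iG_i]$, where the $G_i$ are i.i.d.\ $\Normal(0,1)$,
$|q_i|\le L^2$, and $\sum_ir_i^2=\|2\Sigma^{1/2}Q\,\E\Uv\|^2\le4L^4n$. For
$|t|\le1/(4L^2)$, its log moment generating function is
\begin{align}
\sum_i\Big[-tq_i-\frac12\log(1-2tq_i)+\frac{t^2r_i^2}{2(1-2tq_i)}\Big]
\le t^2\sum_i(2q_i^2+r_i^2)\le8L^4t^2n ,
\end{align}
as $-\log(1-z)\le z+z^2$ for $|z|\le\frac12$. Chernoff's bound with
$|t|=\min\{1/(4L^2),\eta/(16L^4)\}$ gives the claim, with $c_0=|t|\eta/2$.
\end{proof}

Set $\eta=\frac12\min(\delta,\Omega-\Omega')$. The covariance matrices below have
norm at most $\max(\alpha,\nu)$, and $K_\beta^{-1}$ and $K_{\alpha'}^{-1}$ have
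norm at most $1/\beta$. The constant $L$ in each use of Lemma~\ref{lem:tail} is
therefore independent of $n$, $\sv$ and $\txv$. The $o(n)$ terms come from
(\ref{eq:V})--(\ref{eq:H}), and do not depend on $\sv$ or $\txv$ either.

\subsection*{Part 1}
Let $B=K_\beta-K$ and $J=K_\beta^{-1}-K_{\alpha'}^{-1}$. The second moment
matrices of $\Yv$ and $\Yv-\Xv$ are $K_{\alpha'}-B+\sv\sv^T$ and
$K_\beta-B+\sv\sv^T$, respectively. Hence, by (\ref{eq:density}),
\begin{align}
\E\,\imath(\Xv,\Yv)=\frac12\log\frac{\det K_{\alpha'}}{\det K_\beta}
+\frac12\big[\tr(JB)-\sv^TJ\sv\big].
\end{align}
The eigenvalues of $J$ are $1/\max(\beta,\sigma_i^2)-1/\max(\alpha',\sigma_i^2)$.
They are at most $\theta\triangleq1/\beta-1/\alpha'$, with equality if
$\sigma_i^2<\beta$, that is, on the range of $B$. Thus,
\begin{align}
\tr(JB)-\sv^TJ\sv\ge\theta\,\big(\tr(B)-n\Lambda\big)=o(n),
\end{align}
since $V(\beta)=\Lambda$. We now have
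\begin{align}
\E\,\imath(\Xv,\Yv)\ge nC'-o(n),\qquad
\E\norm{\Yv-\Xv}^2\le\tr(K)+n\Lambda,\qquad
\E\norm{\Xv}^2=n\Omega'+o(n).
\end{align}
For large $n$, the event $\Yv\notin\Dset_1(\Xv)$ therefore requires one of these
three variables to deviate from its mean by at least $n\eta$. Up to an additive
constant, each is a quadratic form in $\Uv=(\Xv,\sv+\Zv)$, where
$\norm{\E\Uv}^2\le n\Lambda$. By Lemma~\ref{lem:tail}, the event has exponentially
small probability.

\subsection*{Part 2}
The convolution of $\Normal(\mathbf 0,K_{\alpha'}-K_\beta)$ with $\phi_\beta$ is
$\phi_{\alpha'}$, so $\E\,e^{\imath(\tXv,\yv)}=1$ for every $\yv$. As $\tXv$ is
independent of $\Yv$, the claim follows from (\ref{eq:test1}) and Markov's
inequality.

\subsection*{Part 3}
We may assume that $\norm{\txv}^2\le n\Omega$, since $\Dset_3(\txv)$ is empty
otherwise. Then $\Uv=\Yv-\txv$ satisfies $\norm{\E\Uv}^2\le2n(\Lambda+\Omega)$,
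and
\begin{align}
\E\norm{\Uv}^2=\tr(K)+\E\norm{\Xv}^2+\norm{\sv-\txv}^2
\ge\tr(K)+n(\Lambda+4\delta)-o(n).
\end{align}
For large $n$, this exceeds the threshold in (\ref{eq:test2}) for $k=3$ by at
least $n\eta$. Now apply Lemma~\ref{lem:tail} with $Q=I$.

\subsection*{Part 4}
If $\yv\in\Dset_k(\xv)$, then $\norm{\xv}^2\le n\Omega$ and
$\norm{\yv-\xv}^2\le n(\nu+\Lambda+2\delta)$, so both $\yv$ and $\yv-\xv$ have
norm $O(\sqrt n)$. Moving a vector $\wv$ by a distance of at most $1$ changes
$\wv^TQ\wv$ by at most $\norm Q(2\norm\wv+1)$. Hence, the left sides of
(\ref{eq:test1}) and (\ref{eq:test2}) change by $O(\sqrt n)$, uniformly in $\xv$
and $\yv$, and this is less than $n\delta$ for large $n$. \qed

\section{Proof of Lemma~\ref{lem:book}}
\label{app:book}
We charge each codeword for its own error, and also for the errors that it may
cause to others. Let $p(\txv)=\E\,v(\Xv,\txv)$, and define
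\begin{align}
\xi_m=\frac{\rho_m}{\dM}+2p(\Xv_m),\qquad
\zeta_m=\E[\xi_m\,|\,\Xv_1,\ldots,\Xv_{m-1}].
\end{align}
Then $0\le\lambda\xi_m\le1$. Since $e^z\le1+2z$ on $[0,1]$, we have
$\E[e^{\lambda\xi_m}|\Xv_1,\ldots,\Xv_{m-1}]\le1+2\lambda\zeta_m
\le e^{2\lambda\zeta_m}$. Taking conditional expectations for $m=\dM,\ldots,1$ in
turn yields
\begin{align}
\E\exp\Big(\lambda\sum_{m=1}^{\dM}(\xi_m-2\zeta_m)\Big)\le1 .
\label{eq:mart}
\end{align}
Let $T=\sum_{j=1}^{\dM}p(\Xv_j)$, so that $\sum_m\xi_m=\bar\rho+2T$. As $\Xv_m$ is
independent of the earlier codewords, (\ref{eq:hyp}) gives
\begin{align}
\zeta_m\le\frac1{\dM}\Big(\eps+\sum_{j<m}p(\Xv_j)\Big)+\frac{2\eps}{\dM}
\le\frac{3\eps+T}{\dM}.
\end{align}
Therefore
$\sum_m(\xi_m-2\zeta_m)\ge\bar\rho+2T-2(3\eps+T)=\bar\rho-6\eps$, and the lemma
follows from (\ref{eq:mart}). \qed

\section{Proof of Theorem~\ref{thm:main}}
\label{app:main}

\subsection{Achievability Proof}
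Let $0<R<\Cwf$. Choose $\alpha'$ close to $\alpha$ and $\delta$ small, such that
$R\le C'-4\delta$, and such that $\Omega'\ge\Lambda+4\delta$ in case
$\Omega>\Lambda$. With $c$ as in Lemma~\ref{lem:dec} and $n$ large, set
\begin{align}
\eps=e^{-cn}+2e^{-\delta n},\qquad
(N,\kappa)=\begin{cases}(1,\,e^{-cn})&\text{if }\Omega>\Lambda,\\
(n^2,\,1)&\text{if }\Omega\le\Lambda.\end{cases}
\end{align}
We construct a random code that is uniform over $N$ codes. In particular, it is
deterministic when $\Omega>\Lambda$.

\emph{Codebook Generation:} For each $\gamma\in[1:N]$, draw
$\dM=\lceil e^{nR}\rceil$ codewords from
$\Normal(\mathbf 0,K_{\alpha'}-K_\beta)$, all independently.

\emph{Encoding and Decoding:} The code $\code_\gamma$ sends the $m$th codeword of
codebook $\gamma$ if its squared norm is at most $n\Omega$, and sends $\mathbf 0$
otherwise. It uses the decoder of Definition~\ref{def:dec}.

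\emph{Analysis of Probability of Error:} Let $\Sset_n$ be the set of admissible
sequences in the grid $n^{-1/2}\mathbb Z^n$, so that
$|\Sset_n|\le(2n\sqrt\Lambda+1)^n$. For $\sv\in\Sset_n$, let
$\bar\rho_\gamma(\sv)$ be the average in (\ref{eq:rho}) for codebook $\gamma$,
with
\begin{align}
u(\xv)=\Pr\big(\xv+\sv+\Zv\notin\Dset_1(\xv)\big),\qquad
v(\xv,\txv)=\Pr\big(\xv+\sv+\Zv\in\Dset_3(\txv)\big).
\end{align}

Consider any admissible $\sv'$. Rounding its coordinates toward zero gives
$\sv\in\Sset_n$ with $\norm{\sv'-\sv}\le1$. Write $\xv_1,\ldots,\xv_{\dM}$ for
codebook $\gamma$, let $m$ be the message, and suppose that $\xv_m+\sv+\Zv$ lies
in $\Dset_1(\xv_m)$ and in no $\Dset_3(\xv_j)$ with $j<m$. Then
$\Dset_1(\xv_m)\neq\emptyset$, so $\xv_m$ is indeed transmitted. By part 4 of
Lemma~\ref{lem:dec}, the actual output $\xv_m+\sv'+\Zv$ lies in $\Dset_2(\xv_m)$
and in no $\Dset_2(\xv_j)$ with $j<m$, so it is decoded correctly. The union bound
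now gives
\begin{align}
P_e(\code_\gamma|\sv')\le\bar\rho_\gamma(\sv).
\label{eq:round}
\end{align}

The three conditions in (\ref{eq:hyp}) hold by parts 1--3 of Lemma~\ref{lem:dec}.
For the second we use $\dM\le2e^{n(C'-4\delta)}$, and the third is trivial when
$\kappa=1$. By Lemma~\ref{lem:book} and the independence of the codebooks,
\begin{align}
\E\sum_{\sv\in\Sset_n}
\exp\Big(\lambda\sum_{\gamma=1}^N(\bar\rho_\gamma(\sv)-6\eps)\Big)\le|\Sset_n| .
\end{align}
Fix codebooks for which the sum, and hence each of its terms, is at most
$|\Sset_n|$. Taking logarithms and using (\ref{eq:round}), we obtain for every
admissible $\sv'$,
\begin{align}
\frac1N\sum_{\gamma=1}^NP_e(\code_\gamma|\sv')
\le6\eps+\frac{2\kappa+1/\dM}{N}\;n\log(2n\sqrt\Lambda+1).
\end{align}
The right side tends to zero for both choices of $(N,\kappa)$. Thus
$\Cran\ge\Cwf$ in all cases, and $\Cdet\ge\Cwf$ if $\Omega>\Lambda$. \qed

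\subsection{Converse Proof}
Suppose that $R>0$ is achieved by a sequence of random codes. Fix
$\beta'\in(0,\beta)$, and let the state be
$\Sv\sim\Normal(\mathbf 0,K_{\beta'}-K)$, independent of the noise, the uniform
message $M$ and the code index $\gamma$. Since
$\frac1n\E\norm\Sv^2\to V(\beta')<\Lambda$, Lemma~\ref{lem:tail} shows that $\Sv$
is admissible with probability tending to $1$. Hence, the probability of error
$\eps_n$ under this state tends to zero.

The input $\Xv=\fv_\gamma(M)$ satisfies $\E\norm\Xv^2\le n\Omega$, and
$\Yv-\Xv\sim\Normal(\mathbf 0,K_{\beta'})$ is independent of $(M,\gamma)$. By
Fano's inequality, data processing, and the non-negativity of the divergence of
the law of $\Yv$ from $\phi_\alpha$,
\begin{align}
(1-\eps_n)nR-\log2&\le I(M;\Yv|\gamma)\le I(\Xv;\Yv)
\le\E\log\frac{\phi_{\beta'}(\Yv-\Xv)}{\phi_\alpha(\Yv)}\nonumber\\
&=\frac12\log\frac{\det K_\alpha}{\det K_{\beta'}}
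+\frac12\Big[\E\,\Xv^TK_\alpha^{-1}\Xv
-\tr\big(K_\alpha^{-1}(K_\alpha-K_{\beta'})\big)\Big]\nonumber\\
&\le\frac12\log\frac{\det K_\alpha}{\det K_{\beta'}}
+\frac1{2\alpha}\big[n\Omega-\tr(K_\alpha-K_{\beta'})\big].
\end{align}
The last step holds because the eigenvalues of $K_\alpha^{-1}$ are at most
$1/\alpha$, with equality on the range of $K_\alpha-K_{\beta'}$. By (\ref{eq:V})
and (\ref{eq:levels}), the last bracket divided by $n$ tends to
$V(\beta')-\Lambda<0$. Hence $R\le H(\alpha)-H(\beta')$, and letting
$\beta'\uparrow\beta$ gives $\Cdet\le\Cran\le\Cwf$.

Finally, let $\Omega\le\Lambda$. We use the classical symmetrization argument
\cite{BBT60,Ericson85,CN91}. In a deterministic code with $\dM\ge2$ messages,
every codeword is an admissible state. For $m\ne m'$, message $m$ under the state
$\fv(m')$ and message $m'$ under the state $\fv(m)$ produce the same output
$\fv(m)+\fv(m')+\Zv$, so their error probabilities add up to at least $1$. Summing
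over all pairs,
\begin{align}
\frac1{\dM}\sum_{m'=1}^{\dM}P_e(\code|\fv(m'))
\ge\frac1{\dM^2}\binom{\dM}{2}\ge\frac14 .
\end{align}
Thus $\Cdet=0$. \qed

\end{document}
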